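# Sharp curvature gaps and rigidity for planar graphs of nonnegative curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hua and Su proved that an infinite planar graph of nonnegative combinatorial curvature has total curvature 0 or at least 1/12, and classified the surfaces attaining 1/12. We determine, for every k, the least total curvature of such a graph containing a k-gon. We extend the description of the surfaces to total curvature at most 1/3. We also prove their conjecture that the curved vertices form at most 12 connected components.

## 1. Introduction

Throughout, G is an infinite, locally finite tessellation of the plane. Faces are discs, two faces meet in at most a vertex or an edge, and all vertex and face degrees are finite and at least 3. We assume that

$$\Phi(x)=1-\frac{\deg x}{2}+\sum_{\sigma\ni x}\frac1{\deg\sigma}\ \ge 0$$

at every vertex. A vertex is *flat* if Φ(x)=0 and *curved* otherwise. Let Φ(G)=ΣΦ(x), and let T(G) be the subgraph induced on the curved vertices. Let S(G) be the surface obtained by making every face a regular polygon of side 1. An infinite semiplanar graph with nonnegative curvature and Φ(G)>0 is planar [HJL, Theorem 3.10], so our results cover those graphs too.

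### Previous results

- T(G) is finite [CC], and Φ(G)≤1 [DM, CC]. We use both facts.
- If Φ(G)>0, then Φ(G)≥1/12. Equality holds exactly when S(G) is a cone of angle defect 30° or its frustum over a hendecagon [HS1].
- The possible values of Φ(G) are i/12 with 0≤i≤12 [HS2]. This gives no description of the surfaces.
- If a face σ has degree at least 43, then Φ(G)=1 and T(G)=∂σ [CC, HJL]. Otherwise T(G) has at most 132 vertices [HS3]. If G is 4-regular, all faces have degree at most 12 [AHSW].
- In [HS1, §5.1], the number of components of T(G) is bounded by 14 and conjectured to be at most 12.

### New results

**Theorem 1.** The minimum τ(k) of Φ(G), over all G containing a k-gon, is as follows.

| k | 3, 4, 6, 8, 12 | 11 | 5, 10 | 9 | 7 | 13 | ≥14 |
|---|---|---|---|---|---|---|---|
| τ(k) | 0 | 1/12 | 1/6 | 1/4 | 5/12 | 1/2 | 1 |

If a face σ has degree at least 25, then T(G)=∂σ. This fails for degree 24.

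Thus the threshold 43 is replaced by the two optimal thresholds 14 and 25.

For the next theorem, put α₃=2, α₄=3, α₅=α₆=4 and α_k=5 for k≥7, and define the integer

$$d(x)=12-\sum_{\sigma\ni x}\alpha_{\deg\sigma}.$$

Let n_k be the number of k-gons. To *truncate* a cone point is to replace a neighbourhood isometric to the lateral surface of a regular pyramid by the base of that pyramid.

**Theorem 2.** Let 0<Φ(G)≤1/3. Then S(G) is obtained by truncating some of the cone points of a piecewise flat plane with at most 12Φ(G) cone points, whose defects are positive multiples of 30°. More precisely, one of the following holds.

(i) No face has degree 7 or at least 13, every d(x) is nonnegative, and
$$12\Phi(G)=\sum_x d(x)+n_{11}+2n_5+2n_{10}+3n_9+4n_8 .$$
The untruncated cone points are the vertices with d(x)>0, of defect 30°·d(x). The truncated ones correspond to the faces counted in the formula, with defect 30° times the coefficient.

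(ii) Φ(G)=1/4, there are infinitely many octagons, and S(G) is the cone of defect 90° truncated along a triangle or a hexagon of side 1.

For Φ(G)=1/12 this is the main theorem of [HS1]. For Φ(G)=1/6 it gives six types, all of which occur:

- one cone point of defect 60°, left intact or truncated along a pentagon or a decagon;
- two cone points of defect 30°, of which none, one or both are truncated along hendecagons.

We do not list the possible relative positions of two cone points. The dichotomy (i)–(ii) fails at Φ(G)=5/12.

**Theorem 3.** T(G) has at most 12Φ(G) connected components, and hence at most 12. If no vertex lies on a square, a pentagon and a 20-gon, then every component has total curvature at least 1/12.

The exception is necessary: Section 7 gives a graph with components of curvature 1/20. The proof of the bound 14 in the arXiv version of [HS1] uses the assertion that every component has curvature at least 1/15, which this example disproves. Our proofs do not depend on [HS1].

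The main step is a discharging argument, a method used in this subject in [DM, Gh, HS3]. We discharge only in the unbounded face of a suitable subgraph of the dual graph, and let Gauss–Bonnet account for everything else.

## 2. Preliminaries

We measure curvature in degrees, K=360Φ. The *pattern* of a vertex lists the degrees of its faces. The patterns with K≥0 are [CC, DM]:

- (3,a,k) with a≤6, (3,7,≤42), (3,8,≤24), (3,9,≤18), (3,10,≤15), (3,11,≤13), (3,12,12);
- (4,4,k), (4,5,≤20), (4,6,≤12), (4,7,≤9), (4,8,8), (5,5,≤10), (5,6,≤7), (6,6,6);
- (3,3,3,k), (3,3,4,≤12), (3,3,5,≤7), (3,3,6,6), (3,4,4,≤6), (4,4,4,4);
- (3,3,3,3,≤6), (3,3,3,4,4), (3,3,3,3,3,3).

We use this list without further comment. Faces are *adjacent* if they share an edge. A face is *exotic* if its degree is not 3, 4, 6 or 12.

Put s₃=s₄=s₆=0, s₅=12, and s_k=360/k−30 for k≥7:

| k | 5 | 7 | 8 | 9 | 10 | 11 | 12 | 13 |
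|---|---|---|---|---|---|---|---|---|
| s_k | 12 | 150/7 | 15 | 10 | 6 | 30/11 | 0 | −30/13 |

A regular k-gon has angle 30α_k−s_k, so

$$K(x)=30\,d(x)+\sum_{\sigma\ni x}s_{\deg\sigma}.\tag{1}$$

The *weight* ks_k/30 of a k-gon is an integer. It equals 2 for k=5 and 12−k for k≥7.

Call x *regular* if d(x)≥0. Every irregular vertex has d=−1 and is of one of two types.

- **O-vertices:** (4,7,7), (4,7,8), (4,7,9), (4,8,8), with K=90/7, 45/7, 10/7, 0.
- **P-vertices:** (5,5,7), (5,5,8), (5,5,9), (5,5,10), with K=108/7, 9, 4, 0; and (5,6,7), (3,3,5,7), with K=24/7.

In particular, a vertex is regular if it lies on a square and a pentagon, or on a triangle and a face of degree at least 8.

**Lemma 4.**

(a) On a heptagon, O-vertices and P-vertices are never consecutive. A heptagon with an O-vertex has either at least two regular vertices, or six O-vertices and one vertex (4,4,7).

(b) Faces of degree at least 13 are pairwise disjoint, and their vertices are regular. Every 13-gon has a vertex with d≥1. Hence the sum of 30d(x)+s₁₃ over the vertices of a 13-gon is nonnegative.

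*Proof.* (a) The edges of the heptagon border faces of degree 4, 7, 8 or 9 at an O-vertex, and of degree 3, 5 or 6 at a P-vertex. Along a run of O-vertices, squares alternate with larger faces. So a maximal run has length at most 6 and is bounded by regular vertices. If it has length 6, the seventh vertex is (4,4,7).

(b) The first sentence follows from the list. A vertex of a 13-gon with d=0 is (4,5,13) or (3,m,13) with m≥7. Exactly one of its two edges on the 13-gon borders another exotic face. If all 13 vertices had d=0, these edges would form a perfect matching of a 13-cycle. ∎

Let Γ be a finite connected subgraph of the dual graph with at least one edge, drawn with straight segments between face centres. Its edges cut the faces belonging to Γ into *sectors*. A sector of an m-gon containing j vertices has angle 360j/m. Call a sector *outer* if it lies in the unbounded face of Γ, and let U be the set of vertices of G in that unbounded face. Gauss–Bonnet, applied to a thin neighbourhood of Γ together with its bounded faces, gives

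$$\sum_{x\notin U}K(x)=360+\sum_{\text{outer sectors}}\Big(180-\frac{360j}{m}\Big).\tag{2}$$

The next lemma is essentially in [HS2].

**Lemma 5.** Either G has finitely many exotic faces and 12Φ(G)∈ℤ, or all but finitely many vertices are (4,8,8) and 4Φ(G)∈ℤ.

*Proof.* Besides (4,8,8), the flat patterns with an exotic face are

(3,7,42), (3,8,24), (3,9,18), (3,10,15), (4,5,20), (5,5,10).

A triangle or pentagon at such a vertex has a curved vertex. Otherwise the degrees of its neighbours would alternate around an odd cycle. So these six patterns occur finitely often.

Outside a large finite set, therefore, either all vertices or none are (4,8,8). If none are, sum (1) over all vertices. If all are, apply (2) to a distant cycle of adjacent octagons surrounding T(G). Every j is then even. ∎

We call the second alternative the *octagonal case*.

## 3. Faces of degree at least 14

Call a face *large* if its degree is at least 14, and *medium* if its degree is 5, 7, 8, 9 or 10. A *link* is a medium face adjacent to at least two large faces. A medium face that meets a large face is adjacent to it.

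**Proposition 6.** Let σ be a large face, of degree k.

(a) Φ(G)=1.

(b) No link is adjacent to σ.

(c) No heptagon is adjacent to σ.

(d) Suppose σ has a vertex (4,5,k). Then all neighbours of σ are squares or pentagons. The three vertices of each such pentagon off σ are curved, and every component of T(G) meets σ or one of these pentagons.

### 3.1. Charges

Let Γ be the component of σ in the bipartite adjacency graph of large faces and links. It is finite by Lemma 5. Define U as above; if Γ={σ}, let U consist of all vertices.

Give x∈U the charge K(x)−360/deg ρ if x lies on a large face ρ∈Γ, and the charge K(x) otherwise. Give each outer sector of a link the charge 360(1−j/m). Sectors of large faces and of links alternate along the outer boundary of Γ. By (2), the total charge is therefore

$$K(G)-360\le0.\tag{3}$$

This also holds when Γ={σ}.

In patterns, L will denote any degree at least 14. The only negative charges, which we call *debts*, occur on large faces of Γ:

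| vertex | (4,5,L) | (3,7,L) | (3,8,L) | (3,9,L) | (3,10,L) |
|---|---|---|---|---|---|
| debt | 18 | 60/7 | 15 | 20 | 24 |

We shall pay every debt. Since Γ crosses only edges of large faces, U is closed under moving along any other edge. A face outside Γ has all or none of its vertices in U.

### 3.2. Rules

Call a vertex *free* if it is regular and lies on no large face. Apply the following rules, in order, at the vertices of U.

**R1.** An outer sector of a link pays the debts at its two end vertices.

Large faces are disjoint, so j≤m−2 and the sector holds at least 720/m≥72. It pays at most 48. A sector of a pentagon keeps at least 108 and has at most one further vertex; it also makes any payment due there under R4 or R5. Thus every outer sector of a link ends with positive charge.

**R2.** A free vertex gives s_m to each m-gon containing it, for m=5, 8, 9, 10. For each heptagon containing it, it sends 60/7 to each of its two neighbours on that heptagon. At the *bonus* vertices (3,4,5), (4,5,5), (4,5,6) and (3,3,4,5), each pentagon gets 27 instead of 12. A vertex (3,5,L) gives 12 to its pentagon.

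These payments are affordable by (1). Bonus vertices have d≥1, and on a 13-gon we first pool the terms 30d+s₁₃, using Lemma 4(b). A free vertex of a heptagon keeps at least 30/7.

**R3.** A vertex (5,5,9) or (4,7,9) gives 4 to its nonagon. A vertex (5,5,7), (5,6,7) or (3,3,5,7) divides all it now holds equally among its pentagons.

A vertex (4,7,9) is short by 18/7. However, each maximal run of O-vertices on a heptagon has received 120/7 from the free vertices bounding it. This covers the run's shortfall of at most 6·18/7.

**R4.** At a vertex (5,5,10), each pentagon pays 3 to the decagon.

**R5.** Let a=(3,7,L) carry a debt, and suppose its heptagon is not a link. Let x be the neighbour of a off the large face. If x is free, R2 has paid the debt. Otherwise x, which lies on a triangle, is (3,3,5,7). We then call x *special*, and its pentagon pays 60/7 to a.

**R6.** Each pentagon, octagon, nonagon or decagon outside Γ pays the debts at its vertices.

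Suppose a medium face outside Γ has a debt. It then shares exactly one edge ab with a large face. Write a′ and b′ for its next vertices beyond a and b. For degrees 8, 9 and 10, both a′ and b′ are free. So an octagon receives at least 30, a nonagon at least 2·10+5·4=40, and a decagon 8·6=48. Each amount covers the two debts. It remains to treat pentagons.

### 3.3. Pentagons

Let R be a pentagon outside Γ with vertices in U. The *value* of a vertex of R is what R receives there minus what it pays there. A payment under R5 is counted at the special vertex. The *balance* of R is the sum of the five values.

Call a vertex *rich* if it is free or (3,5,L). Rich vertices have value at least 12. Negative values occur only at debts (−18), at vertices (5,5,10) (−3), and at special vertices (at least −36/7).

We first examine a special vertex x of R. Let axc be the triangle whose edge ac lies on the large face.

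If R lies across xc, then c=(3,5,L). This is precisely the case in which the heptagon at x is not adjacent to R.

Otherwise a second triangle xcw lies across xc, and xw is an edge of R. If c=(3,3,L), then w=(3,5,L). If c=(3,3,3,L), then w lies on two triangles, and it is either free or (3,3,5,7). When w=(3,3,5,7), we call R a *twin pentagon*.

Thus, unless R is twin, each special vertex has a rich neighbour on R that is (3,5,L) or lies on two triangles. We call this neighbour its *sponsor*.

**Twin pentagons.** Let cwe be the third triangle at c. The heptagon at w contains e, so e=(3,7,L). Write R=x′xww′z, where xx′ and ww′ are edges of the two heptagons.

A heptagon with a special vertex has only one edge on a large face, and its special vertices are next to that edge. Hence x′ and w′ are not special, and each has value at least 24/7.

The faces across x′z and w′z have degree at most 6. So z is free, or has cyclic pattern 5,3,7,3. It is not special, because it has no neighbour (3,5,L) on R. The balance is therefore at least 3·24/7−2·36/7=0.

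From now on R is not twin.

**Case A: R has no debt.**

If R has two rich vertices, its balance is at least 24−3·36/7>0.

Suppose it has exactly one. All special vertices are neighbours of that vertex, and no special vertex is next to a vertex (5,5,10) on R. With 0, 1 or 2 special vertices, the negative values total at most 12, 36/7+6 or 72/7 in absolute value. The last two are less than 12.

If R has no rich vertex, it has no special vertex. It has no vertex (5,5,10) either. Indeed, suppose its neighbours have degrees 10, 5, p, q, r in order. The absence of rich vertices forces p≥7 and r=5, and then q≥7. But no vertex lies on a pentagon and two faces of degree at least 7.

**Case B: R=aa′zb′b has a debt at a, and b=(3,5,L).**

The vertex a′ is free, so a, a′ and b have total value at least 6. The vertex b′ lies on a triangle, so it is not (5,5,10).

If z is not special, at most one of z and b′ has negative value. The same holds if z is special with sponsor b′. In both cases the balance is at least 6−36/7>0. If z has sponsor a′, then a′=(3,3,4,5) is a bonus vertex, and the balance is at least 21−72/7>0.

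**Case C: R=aa′zb′b has debts at a and b.**

Both a′ and b′ are free and lie on squares. We need a total value of 36 from a′, z and b′. There are four possibilities.

- If z is free, each of the three gives at least 12.
- If z is (5,6,7) or (5,5,m) with m≥7, one of a′, b′ is (4,5,5) or (4,5,6). The total is at least 27+12−3=36.
- Suppose z=(3,3,5,7) and its heptagon is adjacent to R. One of a′, b′ is (4,5,7) and has sent 60/7 to z, so z gives R at least 12. If z is special, its sponsor is (3,3,4,5), and the extra 15 exceeds the payment of 60/7.
- Suppose z has cyclic pattern 5,3,7,3. It is not special, having no neighbour (3,5,L) on R. Let a′zu be the triangle across a′z. If a′ is a bonus vertex, we are done. Otherwise a′=(3,4,4,5), so u lies on a triangle, a square and the heptagon. Then u is free and has sent 60/7 to z, so again z gives at least 12.

Every balance is therefore nonnegative. It is positive in Case B, and whenever a pentagon that is not twin has a special vertex.

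### 3.4. Proof of Proposition 6

All final charges are nonnegative, so by (3) they all vanish. This proves (a). It also proves (b), since an outer sector of a link would keep positive charge. In particular Γ={σ}.

(c) Suppose a heptagon is adjacent to σ. No heptagon has a free vertex, since such a vertex keeps positive charge. So each vertex (3,7,k) of σ has a special neighbour, which lies on a twin pentagon of balance zero.

Going around σ, its neighbours therefore have degrees 7,3,3,7,3,3,…. This gives k/3 heptagons and k/3 twin pentagons. Zero balance forces every vertex of these pentagons to be (3,3,5,7) or (5,6,7). So the pentagons are disjoint, and each carries curvature 120/7. Together with the vertices of σ they carry 360, so all other vertices are flat.

On each of the heptagons, the vertex opposite σ is curved. It must therefore be the vertex z of one of the pentagons. By counting, every z arises in this way.

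Let W be the set of vertices of σ and of these heptagons. It contains all neighbours of the vertices of σ and of the vertices x, w, z. The neighbours of x′ off its heptagon are z and possibly the third vertex of the triangle on x′z. That third vertex lies on the heptagon at z. The same holds for w′. So W is a finite set closed under adjacency, which is impossible since G is infinite and connected. (Closed chains of vertices (3,3,5,7) do occur in finite graphs; see [Gh].)

(d) The face σ has no vertex (3,4,k), which would keep charge 30, and Case B does not occur. Hence all neighbours of σ are squares or pentagons in Case C.

In Case C a pentagon collects its 36 from its own vertices, from neighbours of a vertex z=(3,3,5,7), and from 13-gons through these vertices. All these donors are joined to the pentagon through curved vertices. So the components meeting σ or the pentagons already carry curvature 360, and there are no others.

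If some z were (5,5,10), its pentagon would collect at least 39 before R4, giving K(G)>360. So every z is curved, as are the free vertices a′ and b′. ∎

If k≥25, then (c) shows that there are no debts. Every vertex of σ then has K≥360/k, and so T(G)=∂σ.

## 4. Faces of degree 13

**Proposition 7.** If G contains a 13-gon σ, then Φ(G)≥1/2.

*Proof.* By Proposition 6 we may assume that there is no large face. Sum (1) over the regular vertices.

Let t≤12 be the number of vertices of σ with d=0. The terms 30d+s₁₃ contribute at least 30(13−t)−30 on σ, and a nonnegative amount on every other 13-gon. All remaining terms are nonnegative.

The t vertices lie on at least t/2 exotic neighbours of σ. Let Q be one of them, with common edge ab, where d(a)=0. Let a′, a″ and b′ be the next vertices of Q beyond a and b. We claim that Q accounts for a further 30.

- A heptagon or octagon does so at a and b.
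- A pentagon or nonagon does so at the regular vertices a, b and a′.
- A hendecagon does so at its eleven vertices, all of which are regular.
- A decagon accounts for 24 at a, b, a′ and b′. If a″ is regular, it adds 6. Otherwise a″=(5,5,10), so a′=(3,5,10), and the term 30d(a′) adds 30.

No term is used twice. Hence K(G)≥360−30t+15t≥180. ∎

## 5. Total curvature at most 1/3

In this section n=12Φ(G)≤4. By Propositions 6 and 7, all faces have degree at most 12. We prove that there is no heptagon, and then prove Theorem 2.

### 5.1. Two counts

Let Q be a face of degree m≥7, with t P-vertices and o O-vertices. Put e=1 if Q is a heptagon with o=6, and e=0 otherwise. Define

$$\beta(Q)=12-m-t-o/2+e .$$

In (1), assign the term d=−1 of each irregular vertex in equal parts to its faces of degree at least 7. The term e is supplied by the vertex (4,4,7) of Lemma 4(a). We get

$$n\ \ge\ 2n_5+\sum_Q\beta(Q).\tag{4}$$

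The contributions at a vertex (4,8,8) cancel on each octagon, so only finitely many nonzero terms are involved.

Call a heptagon with an O-vertex an *O-heptagon*. By (1) and Lemma 4(a), each accounts for curvature at least 300/7 at its regular vertices. Since K(G)≤120, there are at most two O-heptagons. Consequently every nonagon has o≤4.

Form a simple bipartite plane graph Δ. Its nodes are the pentagons on one side, and on the other the heptagons and all further faces of degree at least 7 that have a P-vertex. Join two nodes from opposite sides if they share a P-vertex. Draw the edge from centre to centre, through the midpoint of the common edge or through the single common vertex.

Let p be the degree of Q in Δ, and put λ(Q)=β(Q)+p−2. A component of Δ with v nodes and f edges contributes

$$2v-f+\sum\lambda(Q)\tag{5}$$

to (4). The number 2v−f is 2 if v=1 and 3 if v=2. By Euler's formula it is at least 4 if v≥3.

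Every λ(Q) is nonnegative, for the following reasons.

- A heptagon has p≥⌈t/2⌉, so λ≥3−⌊t/2⌋−o/2+e. If o=0, this is nonnegative, and vanishes only if t≥6. If o>0, Lemma 4(a) gives λ≥1/2.
- For m=8, 9, 10, every P-vertex is (5,5,m). If t=m, then λ=10−m. Otherwise p≥t+1 and λ≥11−m−o/2. This is at least 1/2 for an octagon (where o≤5), at least 0 for a nonagon, and at least 1 whenever o=0.

Faces outside Δ have β≥0.

The second count concerns octagons. A *corner* of an octagon is a pair consisting of the octagon and one of its vertices.

> (∗) A finite component of the adjacency graph of octagons has at least 8 corners not at vertices (4,8,8). It has at least 10 if it contains more than one octagon.

This is clear for a single octagon. Otherwise apply (2) to the component. Since K(G)≤120, we get Σ(j−4)≥6. There are at least two outer sectors, so Σ(j−2)≥10. In a sector, only the end vertices can be (4,8,8). This proves (∗).

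### 5.2. There is no O-heptagon

Suppose H is one, and let o and e refer to H. Its component contributes at least 5/2 to (4). That component has v≤2, since otherwise it would contribute at least 9/2. Any other component containing an edge or an O-heptagon would add at least 5/2.

So H is the only O-heptagon, and all P-vertices lie on H and on a single pentagon. The weight of that pentagon cancels them. A nonagon would add at least 2, so there is none, and all O-vertices of H are (4,7,8).

Let M be the number of corners of octagons at regular vertices. Then (4) gives

$$n\ge 5+e+(M-o)/2.\tag{6}$$

Suppose there are finitely many octagons. If no two are adjacent, then M≥3o. Otherwise M+o≥10 by (∗). In both cases (6) gives n≥5, a contradiction.

In the octagonal case n≤3, by Lemma 5. Let xy be an edge of H, with x an O-vertex and y regular. There are two possibilities.

- The edge xy borders an octagon. Then y=(3,7,8), and both ends of the edge between the triangle and the octagon are regular. So M≥2. Every run of O-vertices of odd length has an end of this kind.
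- The edge xy borders a square. The neighbours of that square are, in order, H, an octagon, a face X, and a face of degree at most 6. Whether or not X is an octagon, one of the two vertices of the square off H is a regular vertex of an octagon. So M≥1.

Thus M≥1, and M≥2 when o=5. Now (6) gives n≥7/2, a contradiction.

### 5.3. There is no heptagon and no P-vertex

All O-vertices are now (4,8,8). A component of Δ with v≤2 that contains a heptagon would contribute at least 5. A node of degree m≥8 as a face has p≥2.

So if there is a heptagon or a P-vertex, some component has v≥3. By (5), it has f=2v−4 and all its λ(Q) vanish. Each of its faces Q is therefore a heptagon with t≥6 or a decagon with t=10. The component is then a quadrangulation, and its outer boundary is a 4-cycle QRQ′R′, where R and R′ are pentagons.

At the centre of Q or Q′, consecutive edges of Δ make an angle of at most 3·360/7. This is clear for a decagon. On a heptagon, every P-vertex is within angle 180/7 of an edge of Δ, so a wider gap would contain two vertices that are not P-vertices.

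The 4-cycle therefore has interior angles at least 1440/7 at Q and Q′. Its interior angles at R and R′ are at least 36. If it passes through a vertex of G, that vertex has cyclic pattern 5,3,7,3, and the cycle bisects its total angle. By Gauss–Bonnet, the closed region it bounds has curvature at least

$$2\cdot\frac{1440}7+2\cdot36-360=\frac{864}{7}>120,$$

a contradiction.

By Lemma 5, a graph with a heptagon therefore has Φ(G)≥5/12. When n≤4, inequality (4) now gives n≥2n₅+3n₉+2n₁₀+n₁₁. Together with Propositions 6 and 7, this proves all the lower bounds in Theorem 1.

### 5.4. Proof of Theorem 2

Suppose first that there are finitely many exotic faces. A vertex (4,8,8) would give n≥5, by (∗) and (4). So all vertices are regular, and summing (1) gives the formula in (i).

Replace each pentagon by a pyramid of five equilateral triangles. Replace every other exotic m-gon by a pyramid of m isosceles triangles with apex angle 30°. An old vertex x now has defect 30d(x), and each apex has defect 30 times the weight of its face. This proves (i).

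Now consider the octagonal case, where n=3. By (∗) and (4), the adjacency graph of octagons has no finite component. So the octagons form a connected subsurface, and its complementary regions are discs, which we call *holes*.

A boundary vertex of a hole is a *tip* if it lies on two octagons, so that it is (4,8,8) or (3,8,8). The tips divide the boundary into *sides*. Let ℓ be the number of interior vertices of a side. Each such vertex is regular and has K≥15. By Gauss–Bonnet, a closed hole has curvature

$$360-45\sum_{\text{sides}}(2-\ell).$$

This is at most 90, so Σ(2−ℓ)≥6.

A hole consisting of one face is a square, of curvature 0, or a triangle, of curvature 90. Consider any other hole. A side with ℓ=0 is the middle one of three boundary edges of a square, and no two such sides are consecutive.

For a side with ℓ≥1, put g=2−ℓ+ζ, where ζ counts its neighbouring sides with ℓ=0. Then Σg≥6. Assign to this side the curvature of its interior vertices, plus 15 for each end of pattern (3,8,8). It receives at least 15g:

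1. If ℓ≥2, it receives at least 30, and g≤2. Equality requires ℓ=ζ=2.
2. If ℓ=1 and both tips are (4,8,8), its interior vertex is (4,4,8). It receives 45, and g≤3. Equality requires ζ=2.
3. If ℓ=1 and a tip is (3,8,8), it receives at least 30, and g≤2. Equality requires ζ=1.

So the hole has curvature exactly 90, equality holds on every side, and its interior is flat. It follows that exactly one hole is not a single square.

Suppose that hole is not a triangle. Sides of kind 3 come in pairs that meet at a tip. Since Σg=6, the sides with ℓ≥1 have kinds {2,2}, {1,3,3} or {1,1,1}.

The sides lying on any one octagon satisfy Σ(ℓ+2)=8. So in the first two cases both sides with ℓ=1 must lie on the same octagon. For {2,2}, that octagon would meet a square in two edges. For {1,3,3}, the two sides meet at a tip and so lie on different octagons. Both cases are impossible.

In the case {1,1,1}, removing the three squares leaves a flat disc with six unit edges and angles 120°, which is a regular hexagon.

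Hence T(G) consists of the vertices of a unit triangle, each with K=30, or of a unit hexagon, each with K=15. Erecting a pyramid on it, with base angles 45° or 67.5° respectively, gives the cone of defect 90°. This proves (ii). ∎

## 6. Proof of Theorem 3

**Graphs with a vertex (4,5,20).** Apply Proposition 6 to the 20-gon σ. Then Φ(G)=1, so we must show that there are at most 12 components.

Among the neighbours of σ, let h be the number of maximal runs of at least two squares. Each run is followed by a pentagon, so 3h≤20 and h≤6. The curved vertices on σ form h paths.

Each adjacent pentagon has a path of three curved vertices off σ. These paths are joined by an edge when two pentagons are separated by a single square. By Proposition 6(d), there are at most h+max(h,1)≤12 components.

**All other graphs.** It suffices to show K(C)≥30 for every component C of T(G).

Suppose C has no flat neighbour lying on an exotic face. Then C contains all vertices of every exotic face that it meets. By (1), K(C) is a positive multiple of 30.

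Otherwise let y be such a flat neighbour. By Proposition 6(c), y is not (3,7,42), and all vertices of heptagons are curved. Three cases remain.

*Case 1: y=(3,m,k), with (m,k)=(8,24), (9,18) or (10,15).* Let yuv be the triangle at y, with u on the m-gon and v on the k-gon. The third neighbour of y is flat. The face across uv has degree q≤m, so u is regular and curved. Hence u∈C.

If d(u)≥1, we are done. If u=(3,3,4,m), then K(v)≥360/k=30−s_m, and again we are done.

Otherwise u=(3,q,m), and 8≤q≤m by Proposition 6(c). If m=8, then K(u)=30. If m≥9, the other end u′ of the edge between the q-gon and the m-gon has the same pattern as u. Then K(u)+K(u′)=2(s_q+s_m), which is at least 32 unless q=m=10.

In that last case the sum is 24. The other two vertices of the triangle at u′ lie on the two decagons, so by Proposition 6(b) they lie on no large face. Each has K≥6−30/13>3, which suffices.

*Case 2: y=(5,5,10).* Let x∈C be a neighbour of y. Either K(x)≥36, or one of the following holds.

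- x=(4,5,10), with K=18. Its other neighbour on the decagon has K≥6. Its other neighbour on the pentagon lies on no large face, since otherwise Proposition 6(d) would make y curved. So that neighbour also has K≥6.
- x=(5,5,6) or (3,3,5,5), with K=24. Its other neighbours on the two pentagons each have K≥24/7.
- x=(5,5,7). If a neighbour of x on the heptagon is regular, that neighbour has K>30. Otherwise both neighbours are P-vertices, and the next two vertices are not O-vertices. The heptagon then carries at least (108+4·24+2·10)/7=32.
- x=(5,5,m), with m=8 or 9. If both neighbours of x on the m-gon are regular, each has K≥22. Otherwise one of them, x₁, is (5,5,m). In the pentagon yxx₁x₂x₃, the vertex x₃ lies on the decagon, so the face across x₂x₃ has degree at most 5. Then x₂ is regular and lies on two pentagons, so K(C)≥4+4+24.

*Case 3: y=(4,8,8).* Let x∈C be a neighbour of y with K(x)<30; if there is none, we are done. If x=(4,7,8), its heptagon carries more than 30 by Lemma 4(a).

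Otherwise x is (4,5,8), (4,6,8) or (3,3,4,8), and K(x)≥15. The next edge xx₁ of the octagon borders a pentagon, a hexagon or a triangle, respectively. Then K(x₁)≥15, with two exceptions.

- If x₁=(5,5,8), then K(x)+K(x₁)=27+9.
- If x₁=(3,8,k) with 13≤k≤24, the third vertex of the triangle on xx₁ lies on the k-gon and on two triangles. It has K≥360/k≥15.

In every case K(C)≥30. ∎

## 7. Examples

Start with a disc tiled by regular polygons. At each boundary vertex, prescribe an outer angle 30θ to be filled with triangles and squares. Label the boundary edges counterclockwise by integer *directions* a₁,…,a_N, increasing by θ−6 at each vertex. Let D be the total increase, so that a_{i+N}=a_i+D. If the exterior can be filled with all new vertices flat, Gauss–Bonnet gives Φ(G)=1−D/12.

**Filling.** Suppose the periodic word of directions splits into blocks with integer centres c_j, such that:

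- each letter is within 1 of the centre of its block;
- consecutive centres increase by 0, 2, 3 or 4.

To each edge in block j, attach a half-infinite strip running in direction c_j−3. Use squares if the letter equals c_j. Otherwise use 60° rhombi, each cut into two triangles. Between blocks there remain wedges of angle 0°, 60°, 90° or 120°, which we tile by triangles or squares. This gives the prescribed outer angles, and all new vertices are flat.

We may first change the word by attaching tiles:

- **M1:** (a+2,a,a−2)→(a,a), using three triangles.
- **M2:** (a+1,a,a−1)→(a−2,a−1,a+1,a+2), using a triangle on the middle edge, squares on the other two edges, and two triangles between the squares.
- **M3:** (a,b)→(b,a) when a−b is 2 or 3, using two triangles or a square.

In all the examples below, the tessellation axioms are clear from the construction.

**Sharpness of τ(k) for k≠13.** Euclidean tilings give k=3, 4, 6, 8, 12. For the other values start from a single k-gon.

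- For k=7, 9, 10, 11, use the word 0,1,…,k−1 with D=k, and centres spaced by 2 or 3.
- For k=5, use 0|2|4|6|8 with D=10.
- For k≥14, use the constant word, which gives a half-infinite prism.

**Sharpness for k=13.** Surround a 13-gon by t₀,H₁,t₁,…,H₆,t₆, where the t_i are triangles and the H_i are hendecagons. Glue H_i to H_{i+1} along the edge starting at the apex of t_i, and put a triangle at the other end of that edge. Insert a triangle between t₀ and t₆. On its outer edge put a square adjacent to H₁ and H₆.

The interior vertices are (3,11,13), (3,11,11), (3,3,3,13) and (3,3,4,11). Choose the outer angles so that every boundary vertex becomes (3,3,4,11). Then D=6, and the word is

−1,0,1,[2,1,0],1,2,3,2,1,2,3,[4,3,2],3,4,5,4,3,4,5,[6,5,4],5,6,7,[8,6,4].

Apply M2 to the first three brackets and M1 to the last. The result is

−1,0,1,−1,0 | 2,3,1,2,3,2,1,2,3,1,2 | 4,5,3,4,5,4,3,4,5,3,4 | 6,7,5,6,7,6,6,

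with centres 0, 2, 4, 6. So the exterior can be filled, and Φ(G)=1/2.

**Degree 24.** Cut off every vertex of the half-infinite prism over a 12-gon, as in the usual truncation of a polyhedron. The resulting 24-gon has only flat vertices (3,8,24), and T(G) consists of twelve isolated vertices (3,8,8). This completes the proof of Theorem 1. It also shows that the bound 12 in Theorem 3 is attained, as was known from [HS1].

**Components of curvature 1/20.** Surround a 20-gon by faces of degrees 5,4,4, repeated six times, followed by 5,4. Give each square's outer edge direction 0, and each pentagon's outer edges directions −1,1. The word is a single block. The six vertices (4,4,20) are isolated in T(G), and each has Φ=1/20.

**The six types with Φ(G)=1/6.** The pentagon and decagon frusta appear above. Five 60° wedges give the cone. The other three types come from the following discs, each with D=10:

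- a triangle, with word 0|3|6;
- a hendecagon, with word 0,0,1|2,3|4,5|6,7|8,9 and centres 0, 2, 4, 6, 8;
- two adjacent hendecagons with a triangle at each end of their common edge, with word 0,1,2|3,4|5,6,7,6,5,6,7|8,9|10,11,12,11 and centres 1, 3, 6, 8, 11.

**The surfaces in Theorem 2(ii).** Remove a quarter of the Euclidean (4,8,8) tiling around the centre of a square or of an octagon, and glue the two cuts.

**Failure of the dichotomy at 5/12.** Attach pentagons to three pairwise disjoint edges of a heptagon. Use D=7 and the word

0,−2,0,2,[4,2,0],2,4,[6,4,2],4,6,8,6.

Apply M1 to both brackets. Then use M3 to change the subword 8,6,7,5, which spans the end of the period, into 6,5,8,7. The word becomes

0,2,2,2,2 | 4,4,4,4,6,6,5 | 8,7,

with centres 1, 5, 8. The resulting graph has Φ(G)=5/12, no octagons, and six vertices (3,3,5,7), each with d=−1.
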